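\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\lie}[1]{\mathfrak{#1}}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\coker{\mathop{\rm coker}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}

\begin{document}
\title{Spinors, theta divisors and the factorization of determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\Sigma$ be a compact Riemann surface of genus $g\ge 2$ and $L$ a line bundle of degree $g-1$. The line bundles $a$ of degree zero for which $aL$ has a holomorphic section form Riemann's theta divisor, and one of its basic properties is that it is irreducible. Now replace $a$ by a principal bundle for a simple, simply connected complex group $G$. Each representation $W$ gives an associated vector bundle, and asking for a section of its tensor product with $L$ defines a {\it determinant divisor} $D(W,L)$ in the moduli space of $G$-bundles. These divisors are the main source of explicit nonabelian theta functions, and their linear equivalence classes have been known for thirty years \cite{KNR},\cite{LS},\cite{S}. The problem treated here is to find their irreducible components.

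In a few cases the Picard group gives the answer. For the defining representations of $SL(n,\C)$ and $Sp(2n,\C)$ the class is the generator, so the divisor is prime. When $W$ is orthogonal and $L$ is a spin structure the determinant is the square of a Pfaffian \cite{LS}, and for the vector representation of the spin group this again gives the generator. Usually, however, the class is a large multiple of the generator, and then the components do not seem to have been determined. The question has a particular point for the exceptional groups. Sorger \cite{S} showed that for $E_8$ every determinant line bundle has a $60$th root. Describing the section of the generator geometrically is an old problem (see \cite{Fa},\cite{BP}), and the first thing to try is to factorize a determinant.

There are reasons to expect factors. On bundles which reduce to a maximal torus the determinant is a product of Riemann theta functions, one for each weight. In genus $2$, Hitchin \cite{H} studied the surface of degree $10$ in $\PP^3$ defined by the symmetric cube of $SL(2,\C)$, and found that its intersections with the Kummer surface and with all sixteen tropes are reducible.

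We shall show that, for every $\Sigma$ and every $G$ of rank at least two, {\it the determinant divisor of an irreducible representation is prime, except in the Pfaffian case, where it is twice a prime}. The only coincidences among these prime divisors are those forced by Serre duality. This is an analogue of the theorem of Frobenius \cite{Fr} that the irreducible representations of a finite group give the prime factors of its group determinant. For $SL(2,\C)$ we obtain the same result on every $\Sigma$ for the odd symmetric powers coupled to any spin structure. In the other cases for $SL(2,\C)$ we prove it only when $L$, or the spin curve, is general. Throughout, if zero is a weight of $W$ we assume that $L$ has no sections, and an example shows that this assumption cannot be dropped.

The method is to expand the determinant to second order in the directions normal to the torus bundles. Each factor selects some of the weights of $W$. At a selected weight it also selects some eigenvalues of a pencil of operators on the weight space, and the sum of these eigenvalues is a linear function on the pencil. At a maximal selected weight we evaluate this function by looking at poles, and positivity then produces a highest weight vector. Every factor must therefore contain the theta divisor of the highest weight, where there is room for only one. The linearity is the familiar trace test for components of a hypersurface \cite{SVW}, and the operators are those which occur in the Casimir connection \cite{MT}.

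\section{Determinant divisors}
\subsection{The statement}
Let ${\mathcal B}$ be the moduli stack of holomorphic principal $G$-bundles on $\Sigma$. We use three standard facts: ${\mathcal B}$ is smooth and irreducible, its only regular functions are the constants, and $\Pic{\mathcal B}\cong\Z$ \cite{LS},\cite{S},\cite{BH}. The class of a divisor in $\Z$ is called its {\it level}. A {\it prime} divisor is one which is reduced and irreducible.

We write $W$ both for a representation and for the associated bundle. The $\bar\partial$-operator on $W\otimes L$ has index zero, so its determinant line bundle has a canonical section \cite{Q}. The zero scheme of this section is $D(W,L)$. When it is a divisor, its level is the Dynkin index $d_W$ \cite{KNR},\cite{LS}. If $K$ is the canonical bundle we have
$$D(W\oplus W',L)=D(W,L)+D(W',L),\qquad D(W,L)=D(W^*,KL^{-1}).$$
In view of the first relation we take $W$ to be irreducible from now on, with highest weight $\lambda\ne 0$. We say that $L$ is a {\it spin structure} if $L^2\cong K$.

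Call the pair $(W,L)$ {\it admissible} if either $H^0(\Sigma,L)=0$ or zero is not a weight of $W$. We shall see that $D(W,L)$ is then a divisor.

\begin{thm}\label{main}
Let $\Sigma$ have genus $g\ge 2$, let $G$ be simple and simply connected of rank at least two, and let $(W,L)$ be admissible. If $W$ is orthogonal and $L$ is a spin structure, then $D(W,L)$ is twice a prime divisor. In all other cases $D(W,L)$ is a prime divisor.
\end{thm}

The semistable bundles form an open subset of ${\mathcal B}$ which maps onto the coarse moduli space, so the corresponding locus there is irreducible too. The group $SL(2,\C)$ is the subject of Section \ref{sl2}.

\subsection{The local equation}\label{local}
Let $\bar\partial_0$ be the operator on $W\otimes L$ for one bundle, and choose closed complements to its kernel and image. Let $\Pi$ be the projection to the cokernel, and $R$ the corresponding partial inverse of $\bar\partial_0$. If $U$ is a small $(0,1)$-form with values in the adjoint bundle, the solutions of $(\bar\partial_0+U)\psi=0$ are $\psi=(1+RU)^{-1}\psi_0$, where $\psi_0$ lies in the kernel of the square matrix
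\begin{equation}
M(U)=\Pi U-\Pi URU+\Pi URURU-\dots:\ \ker\bar\partial_0\rightarrow\coker\bar\partial_0.
\label{M}
\end{equation}
In any holomorphic family $\det M$ is a local equation for $D(W,L)$.

Suppose that $L$ is a spin structure and $W$ has an invariant bilinear form. Then $\int_\Sigma\langle(\bar\partial_0+U)\psi,\psi'\rangle$ is symmetric if $W$ is symplectic \cite{H}, and skew-symmetric if $W$ is orthogonal. As complement to the image take the annihilator of the complement to the kernel. Then $M$ is a bilinear form on $\ker\bar\partial_0$ with the same symmetry. In the orthogonal case $\det M$ is therefore a square, and $D(W,L)$ is twice the Pfaffian divisor of \cite{LS}.

\section{The maximal torus}
\subsection{Theta divisors}
Let $J$ be the Jacobian and $\Theta=\Theta(L)\subset J$ the divisor of those $a$ for which $H^0(\Sigma,aL)\ne0$. It is a principal polarization, it is irreducible and normal, and it is smooth exactly where the space of sections is one-dimensional \cite{ACGH}.

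Fix a maximal torus $T\subset G$, of dimension $\ell$, and let $A\cong J^{\ell}$ be the abelian variety of topologically trivial $T$-bundles. An element $\mu$ of the weight lattice defines a homomorphism $A\rightarrow J$, written $a\mapsto a^{\mu}$. For $\mu\ne0$ let $\Theta_\mu=\Theta_\mu(L)$ be the pull-back of $\Theta$, and $\tilde\Theta_\mu$ its inverse image in the universal cover $\tilde A$. If $H^0(\Sigma,L)=0$ we put $\Theta_0=\emptyset$.

\begin{lemma}\label{theta} Let $\mu,\nu$ be nonzero elements of the weight lattice.

\noindent (i) The divisor $\Theta_\mu$ is prime, and $\tilde\Theta_\mu$ is irreducible.

\noindent (ii) $\Theta_\mu(L)=\Theta_\nu(L')$ if and only if $(\nu,L')=(\mu,L)$ or $(-\mu,KL^{-1})$.

\noindent (iii) If $\mu$ and $\nu$ are linearly independent then $\Theta_\mu\cap\Theta_\nu$ is non-empty. No component of it lies in the singular locus of either divisor, or in any third divisor $\Theta_\sigma$.
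\end{lemma}
\begin{prf}
\noindent (i) Write $\mu=k\mu_0$ with $\mu_0$ primitive. Then $\mu_0$ is the projection onto a factor of $A\cong J^\ell$, and $\Theta_\mu\cong k^*\Theta\times J^{\ell-1}$. The pull-back of $\Theta$ by any isogeny is normal. It is also connected, since it is ample and $g\ge2$. Thus $k^*\Theta$ is prime and remains connected in every finite connected cover of $J$. The image of its fundamental group then lies in no proper subgroup of finite index in $\pi_1(J)$, and so is the whole group. Hence $\tilde\Theta_\mu$ is connected and normal.

\noindent (ii) The identity component of the group of translations preserving $\Theta_\mu$ is $\ker\mu_0$. Equality therefore implies $\nu=k'\mu_0$, and comparing cohomology classes gives $k'=\pm k$. Then $\Theta(L')$ is either $\Theta(L)$ or $-\Theta(L)=\Theta(KL^{-1})$, and no nonzero translation preserves a principal theta divisor. The converse is Serre duality.

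\noindent (iii) The homomorphism $(\mu,\nu):A\rightarrow J\times J$ is surjective. So the intersection is non-empty, and each component $Z$ maps onto $\Theta\times\Theta$ and is invariant under the identity component of the kernel. This gives the statement about singular points. If $\sigma$ is not in the span of $\mu,\nu$, then it maps that identity component onto $J$, and $Z\not\subset\Theta_\sigma$.

Otherwise $k\sigma=p\mu+q\nu$ for integers $p,q$ and $k>0$. Note that
\begin{equation}
p\Theta+q\Theta=J\qquad\mbox{if } pq\ne0,
\label{sum}
\end{equation}
where $p\Theta$ is the image under multiplication by $p$. Indeed, if the sum were a divisor, the ample divisor $p\Theta$ would be invariant under infinitely many translations. So for $pq\ne 0$ the map $\sigma$ takes $Z$ onto $J$. If, say, $q=0$, then $\sigma$ is a multiple of $\mu_0$. Since $\mu_0(Z)=\mu_0(\Theta_\mu)$, an inclusion $Z\subset\Theta_\sigma$ would then imply $\Theta_\sigma=\Theta_\mu$.
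\end{prf}

Assume from now on that $(W,L)$ is admissible, and write $D=D(W,L)$. For $a\in A$ the bundle $W\otimes L$ is $\bigoplus W_\mu\otimes a^\mu L$, where $W_\mu$ is the weight space. The zero weight contributes no sections. So $D$ is a divisor, and its pull-back under $A\rightarrow{\mathcal B}$ is
\begin{equation}
D|_A=\sum_{\mu\ne0}(\dim W_\mu)\,\Theta_\mu.
\label{restr}
\end{equation}
Put $\hat W=W\oplus W^*$ if $L$ is a spin structure, and $\hat W=W$ otherwise. By Lemma \ref{theta} the multiplicity of $\Theta_\mu$ in $D|_A$ is $\dim\hat W_\mu$.

\begin{prp}\label{distinct}
If the determinant divisors of two admissible pairs $(W,L)$ and $(W',L')$ have the same support, then $(W',L')$ is isomorphic to $(W,L)$ or $(W^*,KL^{-1})$.
\end{prp}
\begin{prf}
The divisor $\Theta_\lambda(L)$ occurs in $D(W',L')|_A$. Replacing $(W',L')$ by its dual pair if necessary, we have $L'=L$ and $\lambda$ is a weight of $W'$. In particular $|\lambda|\le|\lambda'|$, and by symmetry there is equality. Thus $\lambda$ is an extremal weight of $W'$, and being dominant it is $\lambda'$.
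\end{prf}

Now let $D_1$ be a nonzero effective divisor with $D_1\le D$, and let $n_\mu$ be the multiplicity of $\Theta_\mu$ in $D_1|_A$. Points of $A$ in the same Weyl group orbit give isomorphic $G$-bundles, so the set of $\mu$ with $n_\mu>0$ is invariant under the Weyl group.

\begin{lemma}\label{meets}
At least one $n_\mu$ is positive.
\end{lemma}
\begin{prf}
The level of $D_1$ is nonzero, because regular functions on ${\mathcal B}$ are constant. The divisor (\ref{restr}) has infinite order in $\Pic A$, so the restriction $\Pic{\mathcal B}\rightarrow\Pic A$ is injective. Hence $D_1|_A\ne0$.
\end{prf}

\subsection{The normal directions}\label{normal}
Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and $E_i,F_i,H_i$ the corresponding Chevalley generators. Identify $\tilde A$ with the space of antiholomorphic $1$-forms with values in $\lie{t}$. Given smooth $(0,1)$-forms $u_i,v_i$, consider the operators
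\begin{equation}
\bar\partial+a+\sum_i(s_iu_iE_i+t_iv_iF_i)
\label{family}
\end{equation}
on the trivial $C^\infty$ bundle. They define a holomorphic family of $G$-bundles parametrized by $(a,s,t)\in\tilde A\times\C^{2\ell}$. The divisors $D$ and $D_1$ pull back to the divisors of entire functions $f$ and $f_1$, and $f_1$ divides $f$.

Fix a nonzero weight $\mu$ of $\hat W$ and a vector $\xi\in\tilde A$ which is not everywhere tangent to $\tilde\Theta_\mu$. By a {\it general point} of $\tilde\Theta_\mu$ we mean a point outside a suitable proper analytic subset. In particular it is a smooth point at which $\xi$ is transverse, and it lies on none of the other divisors $\tilde\Theta_\nu$, for $\nu$ a weight of $W$ or $\nu=\mu\pm\alpha_i$.

At such a point $a$ there are holomorphic sections $\psi$ of $a^\mu L$ and $\phi$ of $Ka^{-\mu}L^{-1}$, unique up to scale. By (\ref{M}) and transversality we can normalize $\psi\otimes\phi$ so that $\int_\Sigma\phi\,\mu(\xi)\psi=1$. Let $R_\nu$ be the inverse of the $\bar\partial$-operator on $a^\nu L$, when it exists, and put
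$$p_i=\int_\Sigma\phi\, v_iR_{\mu+\alpha_i}(u_i\psi),\qquad q_i=\int_\Sigma\phi\, u_iR_{\mu-\alpha_i}(v_i\psi).$$

We expand $f(a+x\xi,s,t)$ as a power series, giving $x$ degree $2$ and $s_i,t_i$ degree $1$. The {\it leading part} is the sum of the nonzero terms of lowest degree.

\begin{lemma}\label{leading}
If $L$ is a spin structure, assume that $2\mu$ is not of the form $\pm\alpha_i$ or $\pm\alpha_i\pm\alpha_j$. If $\mu$ is a root, assume that $H^0(\Sigma,L)=0$. Then at a general point of $\tilde\Theta_\mu$ the leading part of $f$ is a constant multiple of
\begin{equation}
P=\det\Big(x-\sum_is_it_iB_i\Big),\qquad B_i=p_iF_iE_i+q_iE_iF_i,
\label{P}
\end{equation}
where the operators act on $\hat W_\mu$.
\end{lemma}
\begin{prf}
The assumptions ensure that the operators $R_{\mu\pm\alpha_i}$ exist. Use (\ref{M}) with complements compatible with the weight decomposition. If $L$ is not a spin structure the kernel is $W_\mu\otimes\psi$. The only terms of degree at most $2$ which preserve the weight are $x\xi$ and the products of $E_i$ with $F_i$. So $M=x-\sum s_it_iB_i$ up to terms of higher degree.

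If $L$ is a spin structure, the kernel has the further summand $W_{-\mu}\otimes\phi$. By the assumption on $2\mu$, the blocks of $M$ connecting the two summands have degree at least $3$. The transpose of the operator on $W\otimes L$ is minus the operator on $W^*\otimes L$. The leading part of the block for $W_{-\mu}$ is therefore minus the transpose of the one for $(W^*)_\mu$, and the result follows.
\end{prf}

\section{Highest weights}
The following proposition is the main step.

\begin{prp}\label{key}
Suppose that $n_\mu>0$ and that the conclusion of Lemma \ref{leading} holds for $\mu$. Suppose also that for each $i$ there is a point $a_i\in\Theta_\mu\cap\Theta_{\mu+\alpha_i}$, smooth on both divisors, which lies neither on $\Theta_{\mu-\alpha_i}$ nor on any component of $D_1|_A$ other than $\Theta_\mu$. Then $\hat W_\mu$ contains a nonzero vector annihilated by all the $E_i$.
\end{prp}
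\begin{prf}
Write $n=n_\mu$. Lift the points $a_i$ to $\tilde A$ and take $\xi$ transverse to $\tilde\Theta_\mu$ at each of them.

\noindent 1. We first choose the forms $u_i,v_i$. Put $\nu=\mu+\alpha_i$. At $a_i$ the line bundle $a^\nu L$ and its Serre dual have nonzero sections $\psi',\phi'$, unique up to scale. If $\vartheta$ is a local equation for $\tilde\Theta_\nu$, then $\vartheta R_\nu$ is holomorphic near $a_i$, and its value there is a nonzero multiple of the rank one operator $\psi'\otimes\phi'$. So as we approach $a_i$ along $\tilde\Theta_\mu$, the function $\vartheta p_i$ tends to a nonzero multiple of
$$\int_\Sigma\phi\,v_i\psi'\ \int_\Sigma\phi'u_i\psi.$$
Choose $u_i,v_i$ so that this is nonzero. Then $p_i$ is unbounded near $a_i$. On the other hand $q_i$ is bounded there, since $a_i\notin\tilde\Theta_{\mu-\alpha_i}$. In particular $p_i+q_i$ is not identically zero.

\noindent 2. At a general point of $\tilde\Theta_\mu$ the leading part $P_1$ of $f_1$ divides $P$. As $P$ is monic in $x$ we may normalize $P_1$ to be monic, and setting $s=t=0$ shows that its degree in $x$ is $n$. Now $P$ is invariant under the connected group of substitutions $(s_i,t_i)\mapsto(z_is_i,z_i^{-1}t_i)$, and hence so are its monic factors. Therefore
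\begin{equation}
P_1=x^n-\Big(\sum_ib_is_it_i\Big)x^{n-1}+\dots
\label{P1}
\end{equation}
Taking $s_it_i=1$ and the other products zero shows that $b_i$ is a sum of $n$ eigenvalues of $B_i$. On $\hat W_\mu$ we have
$$B_i=(p_i+q_i)F_iE_i+\mu(H_i)q_i,$$
and so
\begin{equation}
b_i=c_i(p_i+q_i)+n\mu(H_i)q_i,
\label{b}
\end{equation}
where $c_i$ is a sum of $n$ eigenvalues of $F_iE_i$.

\noindent 3. Consider the meromorphic function on $\tilde A$
$$h_i(a)=\frac{1}{f_1}\frac{\partial^2f_1}{\partial s_i\partial t_i}\Big|_{s=t=0}.$$
By (\ref{P1}), $h_i(a+x\xi)=-b_i/x+O(1)$ at a general point of $\tilde\Theta_\mu$. So $h_i$ has at most a simple pole along $\tilde\Theta_\mu$, with residue $-b_i$ in the direction $\xi$. In particular $b_i$ depends holomorphically on the point. There are only finitely many possibilities for $c_i$, and $\tilde\Theta_\mu$ is irreducible, so (\ref{b}) holds identically for one constant $c_i$.

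The poles of $h_i$ lie over $D_1|_A$. By hypothesis $\tilde\Theta_\mu$ is then the only polar divisor through $a_i$, so the residue $b_i$ is holomorphic at $a_i$. Comparing (\ref{b}) with the first step gives $c_i=0$.

\noindent 4. Take a general point at which all the $p_i+q_i$ are nonzero, and substitute $s_it_i=1/(p_i+q_i)$ in the polynomials $P$ and $P_1$. With $\beta=\sum\mu(H_i)q_i/(p_i+q_i)$ we get
$$\sum_is_it_iB_i=\beta+\sum_iF_iE_i,\qquad \sum_is_it_ib_i=n\beta.$$
The roots of $P_1$ are $n$ eigenvalues of the first expression, and their sum is the second. Hence some $n$ eigenvalues of $\sum F_iE_i$ on $\hat W_\mu$ add up to zero. But there is a Hermitian inner product for which $F_i=E_i^*$. The eigenvalues of $\sum E_i^*E_i$ are non-negative, so one of them is zero, and its eigenvector is annihilated by every $E_i$.
\end{prf}

\begin{prp}\label{top}
If $G$ has rank at least two, then $D_1|_A$ contains $\Theta_\lambda$.
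\end{prp}
\begin{prf}
By Lemma \ref{meets} we can choose $\mu$ of maximal height with $n_\mu>0$. Weyl invariance shows that $\mu$ is dominant, and $n_{\mu+\alpha_i}=0$ for each $i$.

Since $G$ is simple, every simple root occurs in $\mu$ with positive coefficient. So $2\mu$ can have one of the forms excluded in Lemma \ref{leading} only if $\ell=2$ and $2\mu=\alpha_1+\alpha_2$. This is impossible, for if $\alpha_1$ is a long root then $(\alpha_1+\alpha_2)(H_1)=1$ is odd. Also, if the weight $\mu$ of $\hat W$ is a root then zero is a weight of $W$, and $H^0(\Sigma,L)=0$ by admissibility. Thus Lemma \ref{leading} applies.

The weights $\mu$ and $\mu+\alpha_i$ are linearly independent, and $\mu-\alpha_i$ is proportional to neither. Lemma \ref{theta} (iii) therefore supplies the points $a_i$. By Proposition \ref{key}, either $\mu=\lambda$, or $L$ is a spin structure and $\mu$ is the highest weight of $W^*$. In the second case $\Theta_\mu=\Theta_{-\mu}$ and $-\mu$ is in the Weyl orbit of $\lambda$. In both cases $n_\lambda>0$.
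\end{prf}

This proves most of Theorem \ref{main}. Every component of $D$ contains $\Theta_\lambda$, so the number of components, counted with multiplicity, is at most $\dim\hat W_\lambda$. This dimension is $1$ unless $L$ is a spin structure and $-\lambda$ is a weight of $W$. In that event $W$ is self-dual and the dimension is $2$. If $W$ is orthogonal we know that $D$ is twice a divisor, which must then be prime. There remains the symplectic case.

\section{Symplectic representations}\label{symp}
Here we have to show that the double intersection with $A$ along $\Theta_\lambda$ comes from a single reduced branch. We begin with $SL(2,\C)$. Then $A=J$, the weights are integers, and the family (\ref{family}) is $\bar\partial+aH+suE+tvF$. Write $S^m$ for the $m$th symmetric power of the defining representation.

\begin{lemma}\label{branch}
Let $G=SL(2,\C)$ and $W=S^m$ with $m$ odd, and let $L$ be a spin structure. If $D=D_1+D_2$ with $D_1,D_2$ effective, then no $\Theta_j$ is contained in both $D_1|_A$ and $D_2|_A$.
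\end{lemma}
\begin{prf}
We may take $j$ odd with $1\le j\le m$. It suffices to show that, for suitable $u,v$, the germ of $f(a+x\xi,s,t)$ is irreducible at a general point $a\in\tilde\Theta_j$.

The kernel at $a$ has a basis $e_+,e_-$ of weights $\pm j$, and $M$ is a symmetric form on it. In (\ref{M}) each factor $s$ raises the weight by $2$ and each factor $t$ lowers it by $2$. Hence
$$M(e_+,e_-)=y(x,st),\quad M(e_-,e_-)=s^jC(x,st),\quad M(e_+,e_+)=t^jC'(x,st).$$
Transversality gives $\partial y/\partial x\ne0$, so $(y,s,t)$ are local coordinates, and up to a unit
$$f=y^2-(st)^jCC'.$$
Since $j$ is odd, this is irreducible provided that $C$ and $C'$ are units. Setting $x=t=0$ we see that $C$ is a unit exactly when $\bar\partial+aH+suE$ has a one-dimensional kernel on $S^m\otimes L$ for small $s\ne0$. Conjugation by $T$ shows that this dimension is the same for all $s\ne 0$. By semicontinuity and the irreducibility of $\tilde\Theta_j$, it is enough to check the condition at any one point of $\tilde\Theta_j$.

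Every curve has an odd spin structure $\delta$ whose space of sections is spanned by a single $\chi$ (\cite{M}, Chapter IIIb, \S1). Take $a=\delta L^{-1}$. Then $a^2$ is trivial and $a\in\Theta_j$. The bundle $S^m\otimes L$ now has a filtration with all quotients equal to $\delta$, and consecutive quotients are linked by nonzero multiples of $[u]\in H^1(\Sigma,a^2)\cong H^1(\Sigma,{\mathcal O})$. Choose $u$ so that this class pairs non-trivially with $\chi^2\in H^0(\Sigma,K)$. Then $[u]\chi\ne0$ in $H^1(\Sigma,\delta)$, so the section $\chi$ of a quotient never lifts through the next step. Every section therefore lies in the bottom line subbundle, and the kernel is one-dimensional. The same argument, with $v$ in place of $u$, applies to $C'$.
\end{prf}

Now let $G$ have rank at least two, with $W$ symplectic and $L$ a spin structure. Restrict $W$ to the principal $SL(2,\C)$, whose element $H\in\lie{t}$ satisfies $\alpha_i(H)=2$ for all $i$. With $m=\lambda(H)$ we have
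$$W=S^m\oplus\bigoplus_kS^{m_k},\qquad m_k<m,\quad m_k\equiv m \pmod 2.$$
The symplectic form is nondegenerate on $S^m$, so $m$ is odd. (It follows that zero is never a weight of an irreducible symplectic representation, so that every spin structure is admissible.)

Suppose that $D=D_1+D_2$ with both terms effective and nonzero. By Proposition \ref{top} both contain $\Theta_\lambda$, so their pull-backs to the stack of $SL(2,\C)$-bundles both contain $\Theta_m$. The sum of these pull-backs is $D(S^m,L)+\sum D(S^{m_k},L)$, and near a general point of $\Theta_m$ only the first term is present. This contradicts the irreducibility of the germ in the proof of Lemma \ref{branch}. Theorem \ref{main} is proved.

\section{The group $SL(2,\C)$}\label{sl2}
In rank one the weights are all proportional, and Lemma \ref{theta} (iii) is not available. For the symplectic representations we can work instead at a point through which all the divisors $\Theta_j$ pass.

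\subsection{Odd powers and spin structures}
\begin{thm}\label{odd}
For any $\Sigma$ of genus $g\ge2$, any spin structure $L$ and any odd $m$, the divisor $D(S^m,L)$ is prime.
\end{thm}
\begin{prf}
Suppose that $D=D_1+D_2$ with both terms effective and nonzero. By Lemmas \ref{meets} and \ref{branch},
$$D_1|_A=2\sum_{j\in I}\Theta_j$$
for a non-empty proper subset $I\subset\{1,3,\dots,m\}$.

Take $\delta$ and $\chi$ as in the proof of Lemma \ref{branch}. For an antiholomorphic $1$-form $b$, let $\vartheta(b)$ be the $1\times1$ matrix (\ref{M}) for $\bar\partial+b$ acting on $\delta$. It is a local equation for $\Theta$ at $\delta L^{-1}$, with linear term $\int_\Sigma b\chi^2$. With complements chosen as in Section \ref{local} the operator $R$ is skew, so $\vartheta$ is an odd function. The divisor $\Theta$ is ample, and so cannot contain an open piece of a hyperplane. We can therefore choose $\xi,\zeta$ with
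$$\vartheta(w\xi)=w+\dots,\qquad\vartheta(z\zeta)=z^N+\dots$$
where $N\ge3$ is odd.

Tensor the $SL(2,\C)$-bundle defined by $\bar\partial+(w\xi+z\zeta)H+s\xi E+t\xi F$ with $\delta L^{-1}$. This is again an $SL(2,\C)$-bundle, and its operator on $S^m\otimes L$ is the given one acting on $S^m\otimes\delta$. Give $z$ degree $1$ and $w,s,t$ degree $N$. For $s=t=0$ the matrix $M$ is diagonal with entries $\vartheta(j(w\xi+z\zeta))$, and its linear part in $s,t$ at the origin is $sE+tF$. The leading part of the determinant is thus a constant multiple of
$$\det\big(w+z^NH^{N-1}+H^{-1}(sE+tF)\big).$$
The leading part of the equation of $D_1$ is a factor $P_1$ of this, monic in $w$, which for $s=t=0$ reduces to $\prod_{j\in I}(w+j^{N-1}z^N)^2$. As in (\ref{P1}), it depends on $s,t$ only through $st$. Its second coefficient as a polynomial in $w$ has degree $N$, whereas $st$ has degree $2N$. So the sum of its roots is independent of $s$ and $t$.

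Put $z=1$. The operator $H^{N-1}$ has the double eigenvalue $j^{N-1}$ on the weights $\pm j$. Let $\sigma_j$ be the sum of the two nearby eigenvalues of $H^{N-1}+H^{-1}(sE+tF)$. We have just shown that $\sum_{j\in I}\sigma_j$ is constant. On the other hand $FE$ acts on the weight $j$ as $(m-j)(m+j+2)/4$, and second order perturbation theory gives
$$\sigma_j=2j^{N-1}+2st(\gamma_{j-2}-\gamma_j)+\dots$$
where $\gamma_{-1}=0$ and, for $1\le j\le m$,
$$\gamma_j=\frac{(m-j)(m+j+2)}{4j(j+2)\big((j+2)^{N-1}-j^{N-1}\big)}.$$
Hence $\sum_{j\in I}(\gamma_{j-2}-\gamma_j)=0$. Here $\gamma_m=0$, and for $1\le j\le m-2$ the term $\gamma_j$ survives exactly when just one of $j,j+2$ belongs to $I$. At least one term survives, and the signs of the surviving terms alternate. Since $\gamma_1>\gamma_3>\dots>\gamma_{m-2}>0$, the sum cannot vanish. This is a contradiction.
\end{prf}

\subsection{The other cases}
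\begin{prp}\label{other} Fix $m\ge1$.

\noindent (i) For any $\Sigma$ of genus $g\ge 2$ and general $L\in\Pic^{g-1}(\Sigma)$, the divisor $D(S^m,L)$ is prime.

\noindent (ii) If $m$ is even and $(\Sigma,L)$ is a general even spin curve of genus $g\ge2$, then $D(S^m,L)$ is twice a prime divisor.
\end{prp}
\begin{prf}
In both cases $H^0(\Sigma,L)=0$. Let $D_1$ be a component, and $j>0$ the largest weight with $n_j>0$. As before it is enough to prove that $j=m$. Lemma \ref{leading} applies except for $j=2$ in case (ii). There its conclusion still holds, because the entries connecting the weights $\pm2$ are the diagonal entries of a skew form. By Proposition \ref{key} we need only find a point of $\Theta_j\cap\Theta_{j+2}$ which is smooth on both, and which lies on no $\Theta_i\ne\Theta_j$ with $|i|\le j$ and $i\equiv j\pmod 2$.

\noindent (i) The map $(a,L)\mapsto(Y,Z)=(a^jL,a^{j+2}L)$ from $J\times\Pic^{g-1}$ to $\Pic^{g-1}\times\Pic^{g-1}$ is a finite unramified covering. Take a component of the locus where $Y$ and $Z$ both have sections. On it
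$$a^{j+2k}L=Y^{1-k}Z^k,\qquad L^2=Y^{j+2}Z^{-j}.$$
By (\ref{sum}) the first map is surjective for $k\ne0,1$, and so is the second. A general point of this component therefore has the required properties, and its $L$ is general.

\noindent (ii) Replace $J$ by a product of $g$ elliptic curves, with the even theta divisor $\bigcup_k\{z_k=e_k\}$, where each $e_k$ has order two. Take $z_1$ of order $2j$ with $jz_1=e_1$, take $z_2$ of order $2(j+2)$ with $(j+2)z_2=e_2$, and take the other coordinates general. At this point $\Theta_j$ and $\Theta_{j+2}$ are smooth and transverse, and it lies on no $\Theta_i$ with $|i|<j$. These conditions persist under small deformations, and the product is a limit of Jacobians. So the required point exists on a non-empty analytically open set of even spin curves. Its existence is a constructible condition and the moduli space is irreducible, so it exists for the general one.
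\end{prf}

\begin{rmk} We do not know whether the generality assumptions in Proposition \ref{other} can be replaced by admissibility.
\end{rmk}

\section{Examples}
\subsection{Exceptional groups}
For $F_4,E_6,E_7,E_8$ the Dynkin index of every representation is divisible by $6,6,12,60$ respectively \cite{LS},\cite{S}. By Theorem \ref{main} the unique component of an admissible determinant divisor has level $d_W$ or $d_W/2$. This is at least $3$, and for $E_8$ at least $30$. So for these groups no theta divisor of level one is a component of such a determinant divisor. Nor can any power of a level one theta function be obtained by multiplying and dividing these determinants and their Pfaffians.

\subsection{Harmonic spinors}
Let $L$ be any spin structure and $W$ any irreducible symplectic representation of a simple group. By Theorems \ref{main} and \ref{odd}, the bundles which carry a nonzero harmonic spinor $\psi\in H^0(\Sigma,W\otimes L)$ form a single irreducible family, and by Proposition \ref{distinct} this family determines $W$ and $L$.

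Since $D$ is reduced, $\det M$ has nonzero derivative at its general point. There $\psi$ is unique up to scale, and the derivative is $U\mapsto\int_\Sigma\langle U\psi,\psi\rangle$. As shown in \cite{H}, this covector is the Higgs field obtained by applying the moment map to $\psi$. It is therefore nonzero, and its multiples sweep out a dense subset of the conormal variety of $D$, an irreducible Lagrangian. For the defining representation of $Sp(2n,\C)$ this locus is studied in \cite{H},\cite{Br}.

\subsection{Genus 2}
For $g=2$ and $G=SL(2,\C)$ the coarse moduli space is $\PP^3$, and the image of $A$ is the Kummer quartic \cite{NR}. For odd $m$ and any spin structure, Theorem \ref{odd} says that the determinant surface, of degree $m(m+1)(m+2)/6$, is reduced and irreducible. The case $m=3$ is the surface of degree $10$ mentioned in the Introduction.

The same picture shows why admissibility is needed. Take $W=S^4$ and $L={\mathcal O}(p)$ for a point $p\in\Sigma$. Because of the zero weight, the determinant vanishes on the whole Kummer surface. It has degree $20$, so either it is identically zero or it has a quartic factor. In neither case is it irreducible or the square of an irreducible polynomial.

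\end{document}
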